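# Predicting Solutions to Unknown Linear Programs in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner repeatedly predicts the optimal solution of a linear program (LP) in $d$ variables. She sees the constraints that change from day to day, while $m$ further constraints are fixed and hidden. Jabbari, Rogers, Roth and Wu introduced this problem. Their running time bounds are exponential in $d$ already when $m=2d$ and all hidden coefficients lie in $\{0,\pm1\}$. We give the first subexponential algorithm. If $m=\mathrm{poly}(d)$ and the hidden coefficients have $N\le d$ bits, its mistake bound and running time are $2^{\tilde O(d^{3/4}+d^{2/3}N^{1/3})}$. The objective may be hidden as well. The examples are chosen adversarially, predictions must be exact, and no margin or non-degeneracy is assumed. The same algorithm exactly identifies a polyhedron from equivalence queries within the same bounds.

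## 1 Introduction

We study the problem of predicting the choices of a rational agent who solves an LP that we see only in part. On day $t$ the agent chooses

$$x^{(t)}=\arg\max_x\; c\cdot x\qquad\text{such that}\quad Ax\le b\quad\text{and}\quad x\in\mathcal Q^{(t)}. \tag{1}$$

The polytope $\mathcal Q^{(t)}$ describes the day's circumstances, such as prices and a budget, and is known to the learner. The system $Ax\le b$ describes the agent's resources and is hidden. The learner announces a prediction and then sees $x^{(t)}$.

Jabbari, Rogers, Roth and Wu [13] proposed this model as a generalization of learning from revealed preferences. They showed that a hidden objective with known constraints can be learned in polynomial time. For hidden constraints and a known objective they gave two algorithms. The first has a mistake bound linear in the number of edges of the hidden polytope, which is $d2^{d-1}$ even for a cube. The second makes $O(mdN)$ mistakes in expectation by searching through all $2^{\Theta(mdN)}$ constraint systems. They asked whether this mistake bound can be achieved efficiently. To our knowledge, no algorithm was known whose running time and mistake bound are both $2^{o(d)}$.

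The main obstacle is credit assignment. When a prediction turns out to be infeasible, the learner is not told which constraint it violates. Methods for learning intersections of halfspaces with a margin do not help directly, because optimal solutions lie on the hidden hyperplanes and must be predicted exactly.

### 1.1 Our Results

Throughout, logarithms are in base 2, the hidden coefficients have $N\le d$ bits, and

$$\ell=\log(2md),\qquad T=(d\ell)^{3/4}+(d\ell)^{2/3}(N+\ell)^{1/3}. \tag{2}$$

**Unknown Objective and Unknown Constraints.** We give an algorithm, `LearnCells`, that knows none of $A$, $b$ and $c$ and has mistake bound and running time $2^{O(T)}$ (Theorem 1). This is $2^{o(d)}$ whenever $\ell^2(N+\ell)=o(d)$. For $m=\mathrm{poly}(d)$ and $N\le d^{1/4}$ it is $2^{\tilde O(d^{3/4})}$. The mistake bound does not depend on the precision of the daily constraints.

**Learning the Polyhedron Itself.** Given counterexamples to its hypotheses, the same algorithm finds $\{x: Ax\le b\}$ exactly, with $2^{O(T)}$ queries (Theorem 12). The counterexamples may lie on, or arbitrarily close to, the boundary.

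Our bounds are not polynomial, so we do not answer the question of [13] in the form in which it was asked. They are not subexponential once $N$ is of order $d$.

**Techniques.** We can afford to guess which constraint was violated only if each constraint is learned after far fewer than $d$ guesses. So we keep a convex set $K$ of candidates for a constraint and predict very cautiously: we rule out a point as soon as about an $\varepsilon$ fraction of $K$ does, for a subexponentially small $\varepsilon$. An infeasible prediction then shrinks the volume of $K$ by a factor of about $\varepsilon$. An overly cautious prediction shrinks it only slightly, but requires no guess.

Without a margin, the volume could shrink forever. Integrality prevents this: once $K$ is thin in an integer direction, lattice reduction finds a hyperplane containing all its integer points. However, the two ideas conflict. Suppose $K$ is the unit cube and an infeasible prediction shows that $w_1$ is tiny. This removes almost all the volume but reveals only that $w_1=0$, and about $d$ such guesses may be needed.

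We resolve the conflict by remembering the hyperplanes along which such thin caps lie. We predict cautiously inside these hyperplanes too, recursively to depth $r$. A packing argument (Lemma 6) shows that each set needs only about $1/\varepsilon$ hyperplanes, however the caps are chosen. Each guess then gains either a factor of about $\varepsilon$ in volume or $r$ dimensions.

### 1.2 Related Work

Learning from revealed preferences was introduced by Beigman and Vohra [5]. Efficient algorithms for structured utilities appear in [2, 3, 21]. With a hidden objective and known feasible sets, the problem is now called online inverse optimization, and optimal regret is attainable in polynomial time [12]. Bei, Chen and Zhang [4] solve a fixed LP with hidden constraints using an oracle that names a violated constraint.

The closest work in technique is that of Patel and Vempala [19]. They PAC learn intersections of $m$ halfspaces with margin $\kappa$ in time roughly $\exp(O(\sqrt{d\log(1/\kappa)\log m}))$. We take from them the principle that a negative example which almost no consistent halfspace rejects removes most of the volume. Their result is distributional and needs a margin. Vertices of an LP can have denominators with $\Omega(d)$ bits, and at the resulting margin their bound is exponential.

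Alman, Patel and Servedio [1] PAC learn functions of $k$ arbitrary halfspaces in time $2^{\sqrt d(\log d)^{O(k)}}$, which is subexponential only for small $k$. Subexponential agnostic learning of compositions of halfspaces on the Boolean cube is studied in [22]. Klivans and Sherstov [15] showed, under lattice assumptions, that intersections of polynomially many low-weight halfspaces cannot be learned in polynomial time. Under those assumptions Theorem 12 cannot be made polynomial.

Reducing dimension by lattice methods goes back to Lenstra [16] and Grötschel, Lovász and Schrijver [11]. Our potential function follows Jiang [14], who measures volume relative to a lattice in order to analyze cutting plane methods. The reflection argument in Lemma 6 is borrowed from the theory of Macbeath regions [9]. Our hypotheses use the LP formulation of conditional value at risk [20].

## 2 Model and Preliminaries

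The learner knows $d$, $m$ and $N\le d$. The hidden data are $A\in\mathbb Z^{m\times d}$, $b\in\mathbb Z^m$ and $c\in\mathbb Z^d$. We write $\mathcal P=\{x:Ax\le b\}$.

**Assumption 1.** Every entry of $A$, $b$ and $c$ has absolute value at most $R=2^N$.

Up to scaling, this is the precision model of [13, Appendix A], which bounds the precision of the constraints rather than of the vertices.

On day $t$ an adversary reveals a bounded rational polytope $\mathcal Q^{(t)}$, given by inequalities. The adversary may see all of the learner's past random choices. The learner predicts $\hat x^{(t)}$, observes $x^{(t)}$, and makes a *mistake* if the two differ. We let $B$ bound the encoding length of the polytopes revealed so far.

**Assumption 2.** On each day the LP (1) is feasible and has a unique optimal solution.

The Known Objective Problem of [13] is the case in which $c$ is known and $\mathcal Q^{(t)}$ is the intersection of $[-1,1]^d$ with one halfspace.

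Let $n=d+1$ and $\bar x=(x,1)$. The *rows* of the LP are the $m$ integer vectors $u=(A_i,-b_i)\in[-R,R]^n$. Thus $x\in\mathcal P$ if and only if $u\cdot\bar x\le0$ for every row $u$. We write $\lfloor\zeta\rceil$ for an integer nearest to $\zeta$.

We use three known algorithms.

- **F.1** [11, Theorem 4.6.1]. Given a rational polytope of dimension $k$, one can compute in polynomial time a rational ellipsoid inside it whose dilation by $(k+1)\sqrt k$ about its center contains it.
- **F.2** [10, 18]. For $2\le\beta\le n$, a nonzero vector within a factor $\gamma=\beta^{O(n/\beta)}$ of the shortest can be found in any rational lattice of rank at most $n$, in time $2^{O(\beta)}$ times a polynomial in the input length.
- **F.3** [8, 17]. A nearly uniform point of a rational polytope can be sampled in randomized polynomial time.

## 3 Cells

This section describes how the learner stores candidates for a row. It has two parameters: the block size $\beta$ of F.2, and $\varepsilon=2^{-\Lambda}$ for an integer $\Lambda\ge2$. We take $\gamma$ to be an integer and set

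$$\omega=\frac1{12n^2},\qquad \lambda=\frac{1}{72n^4\gamma},\qquad \Gamma=\frac{3n^3}{\lambda},\qquad \rho=\frac{(4nR\Gamma)^{-n}}4 .$$

The proofs for this section are in Appendix A.

A *flat* is a rational affine subspace $F\subseteq\mathbb R^n$ that contains an integer point. Let $\det F\ge1$ be the covolume of its integer points. A *body* is a nonempty rational polytope $K\subseteq[-R,R]^n$ together with a flat $F\supseteq K$. Its *dimension* is $k=\dim F$, and its *potential* is

$$\Phi(K)=\log\frac{\mathrm{vol}_k(K)}{\det F}+k\log\Gamma ,$$

with $\Phi(K)=0$ when $k=0$. A *sub-body* of $(K,F)$ is a body $(K',F')$ with $K'\subseteq K$ and $F'\subseteq F$. Let

$$\mathrm{wd}(K,z)=\max_{w\in K}z\cdot w-\min_{w\in K}z\cdot w .$$

We call $K$ *wide* if $\mathrm{wd}(K,z)\ge\lambda$ for every $z\in\mathbb Z^n$ that is non-constant on $F$. The box $[-R,R]^n$ is wide and has potential $\Phi_0=n\log(2R\Gamma)$.

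Our main theorem is the following. It is proved in Section 4.

**Theorem 1.** *Under Assumptions 1 and 2, for every $\delta\in(0,1)$, with probability at least $1-\delta$, `LearnCells` makes at most $2^{O(T)}$ mistakes in total and spends time $2^{O(T)}\mathrm{poly}(B,\log(1/\delta))$ per day.*

We first record that the potential is monotone on wide bodies.

**Lemma 2.** *If $K$ is wide, then $\Phi(K)\ge0$, and $\Phi(K')\le\Phi(K)$ for every sub-body $K'$.*

**Lemma 3.** *There is a procedure `Test` that, given a body $K$ of dimension $k\ge1$, either certifies that $K$ is wide, or returns $z\in\mathbb Z^n$, non-constant on $F$, with $\mathrm{wd}(K,z)\le\omega$. It runs in time $2^{O(\beta)}$ times a polynomial in the input length. If $F$ is defined by normals returned by earlier calls, then $\|z\|\le2^n/\rho$.*

The procedure `Clean` repeats the following step while $k\ge1$ and `Test` returns some $z$. It picks $w_0\in K$ and intersects both $K$ and $F$ with the hyperplane $z\cdot w=\lfloor z\cdot w_0\rceil$. It *discards* the body if $K$ is empty or $F$ has no integer point. Since $\omega<1/2$, no integer point of $K$ is ever lost. Unless it discards $K$, `Clean` returns a wide sub-body, which is either $K$ itself or has smaller dimension.

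A *cell* is a wide body together with a multiset $Y\subseteq K$ of $S$ points, where $\varepsilon S$ is an integer. Let $\mu$ be the uniform distribution on $K$. We require $Y$ to be *accurate*: for every open or closed halfspace $H$,

$$\Big|\frac{|Y\cap H|}{S}-\mu(H)\Big|\le\eta:=\frac{\varepsilon}{100n}.$$

**Lemma 4.** *For a wide body whose flat is defined by normals returned by `Test`, an accurate sample can be drawn, with failure probability $\delta'$, in time polynomial in the input length, $1/\varepsilon$ and $\log(1/\delta')$. Its points have encoding length $\mathrm{poly}(n,N,\log\Gamma,\Lambda)$, whatever the inequalities defining the body.*

The next lemma says that a large sum of top values cannot come from a negligible part of a cell.

**Lemma 5.** *Let $f$ be an affine function that is non-constant on a cell $K$, and let $\theta\in\{\varepsilon,1\}$. If the sum of the $\theta S$ largest values of $f$ on $Y$ is nonnegative, then $\mu(f>0)\ge\theta/(20n)$.*

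Finally we state the packing lemma. A *cap* of $K$ is its intersection with a closed halfspace. The *slab* $(z,\zeta)$ is the set $\{w:|z\cdot w-\zeta|<1/2\}$.

**Lemma 6.** *Let $K_1\supseteq K_2\supseteq\cdots$ be convex bodies in a flat of dimension $k\ge1$. For each $j$, let $C_j$ be a cap of $K_j$ with $\mathrm{wd}(C_j,z_j)\le\omega$, and let $\zeta_j=z_j\cdot w_j$ for some $w_j\in C_j$. Suppose that for all $i<j$, the cap $C_j$ is not contained in the slab $(z_i,\zeta_i)$. Then*

$$\sum_j\mathrm{vol}_k(C_j)\le2\,\mathrm{vol}_k(K_1).$$

## 4 The Unknown LP Problem

### 4.1 `LearnCells` Algorithm

We fix the parameters

$$\beta=\min\{n,\lceil T\rceil\},\qquad \Lambda=\Big\lceil\frac{\Phi_0\ell}{T}\Big\rceil+1,\qquad r=\Big\lceil\frac{n\ell}{T}\Big\rceil,\qquad D=\Big\lfloor\frac{\Phi_0}{\Lambda-1}+\frac nr\Big\rfloor .$$

The algorithm changes its state only after mistakes. It draws a new sample whenever a cell is created or changed. The $j$-th draw has failure probability $\delta/(2j^2)$.

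**Prediction Information.** `LearnCells` stores the following.

- **I.1 (Constraints)** A forest of cells, of depth at most $r$. Each root has a *generation* in $\{0,\dots,D\}$. Each cell at depth less than $r$ has a list of slabs. Each slab either leads to a child cell or is marked *empty*. Initially the forest is a single root of generation 0, the box $[-R,R]^n$.
- **I.2 (Objective)** One further cell $K_{\mathrm{obj}}$, initially the box. Its purpose is to locate the vector $(c,0)$.

**Prediction Rule.** For a cell $K$, let $\sigma_K(x)$ be the sum of the $\varepsilon S$ largest values of $w\cdot\bar x$ over $w\in Y$. Define

$$\hat{\mathcal P}=\{x:\sigma_K(x)\le0\text{ for every cell }K\text{ in the forest}\}.$$

Let $\hat c$ consist of the first $d$ coordinates of the mean of the sample of $K_{\mathrm{obj}}$.

- **P.1** Predict a maximizer $\hat x^{(t)}$ of $\hat c\cdot x$ over $\hat{\mathcal P}\cap\mathcal Q^{(t)}$. If this set is empty, predict arbitrarily.

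This is an LP. Indeed, $\sigma_K(x)\le0$ holds exactly when there are $\tau\in\mathbb R$ and $\xi_w\ge0$, for $w\in Y$, with $\xi_w\ge w\cdot\bar x-\tau$ and $\varepsilon S\tau+\sum_w\xi_w\le0$.

**Update Rules.** The updates use a subroutine that *traces* a point $x\in\hat{\mathcal P}$ from a root. Put $f(w)=w\cdot\bar x$ and let $K$ be the root. Repeat the following steps.

1. If $K$ is at depth $r$, **return the body** $K$. Otherwise, if $f$ is constant on $K$, **return nothing**.
2. Let $\tau$ be the $\varepsilon S$-th largest value of $f$ on $Y$, and let $C=K\cap\{f\ge\tau\}$.
3. If $C$ lies in a slab on the list of $K$, replace $K$ by the child of that slab and go to step 1. If that slab is marked empty, **return nothing**.
4. Otherwise run `Test` on $C$, with the flat of $K$. If it certifies that $C$ is wide, **return the body** $C$. If it returns $z$, pick $w_0\in C$ and **request the slab** $(z,z\cdot w_0)$ for $K$.

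After a mistake on day $t$, the algorithm applies exactly one of three rules.

- **U.1** Suppose $x^{(t)}\notin\hat{\mathcal P}$. Intersect every cell of the forest with $\{w:w\cdot\bar x^{(t)}\le0\}$ and apply `Clean`. If a cell is discarded or its dimension drops, erase its list and its descendants. The slab leading to a discarded cell stays on its parent's list and is marked empty.

Otherwise $x^{(t)}\in\hat{\mathcal P}\cap\mathcal Q^{(t)}$, so $\hat x^{(t)}\in\hat{\mathcal P}$. Trace $\hat x^{(t)}$ from every root.

- **U.2** Suppose some trace requests a slab $(z,\zeta)$ for a cell $K$. Grant one such request by adding the slab to the list of $K$. Its child is obtained by intersecting $K$ and its flat with $\{w:z\cdot w=\lfloor\zeta\rceil\}$ and applying `Clean`. If the result is discarded, mark the slab empty.
- **U.3** Suppose no trace requests a slab. Do both of the following.
  - For each root of generation $g<D$ whose trace returned a body, add a copy of that body as a new root of generation $g+1$, with an empty list.
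  - Let $v=(x^{(t)}-\hat x^{(t)},0)$. Intersect $K_{\mathrm{obj}}$ with $\{w:w\cdot v\ge0\}$ and apply `Clean`. If $w\cdot v$ was constant on $K_{\mathrm{obj}}$, or if the result is discarded, *reset* $K_{\mathrm{obj}}$ to the box instead.

In U.3 the learner does not know whether its prediction was infeasible or merely suboptimal. It acts on both possibilities.

### 4.2 Analysis of `LearnCells`

With probability at least $1-\delta$ every sample is accurate, and we assume this from now on. Accuracy holds for all halfspaces at once, so the adversary's adaptivity does not matter. The proofs for this section are in Appendix B.

The first lemma shows that an infeasible prediction yields substantial progress on every row that it violates.

**Lemma 7.** *Let $u$ be a row lying in a root $K_0$, and let $x\in\hat{\mathcal P}$ satisfy $u\cdot\bar x>0$. If the trace of $x$ from $K_0$ requests no slab, then it returns a wide sub-body $K'$ of $K_0$ that contains $u$. Moreover, either $\Phi(K')\le\Phi(K_0)-(\Lambda-1)$ or $\dim K'\le\dim K_0-r$.*

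We now bound the number of uses of each rule, starting with the last.

**Lemma 8.** *Rule U.3 is used at most $mD$ times with $\hat x^{(t)}\notin\mathcal P$, and at most $M=(mD+1)(20n\Phi_0+n+1)$ times in total.*

**Lemma 9.** *Each cell is granted at most $W=8(\Phi_0+n+1)/\varepsilon$ slabs during its lifetime.*

**Lemma 10.** *At most $Z=(M+1)^D(W+1)^r$ cells are ever created in the forest. Consequently U.2 is used at most $ZW$ times.*

**Lemma 11.** *Rule U.1 is used at most $Z(20n\Phi_0/\varepsilon+n+1)$ times.*

Our parameters give $\log Z=O(T)$, and Theorem 1 follows by adding these bounds. The calculation is in Appendix B.

## 5 Learning the Polyhedron Itself

In exact learning from equivalence queries, the learner proposes a set $\hat{\mathcal P}$. She is either told that $\hat{\mathcal P}=\mathcal P$ or given a rational point of the symmetric difference.

**Theorem 12.** *Let $A$ and $b$ satisfy Assumption 1. With probability at least $1-\delta$, the polyhedron $\mathcal P$ is identified exactly after $2^{O(T)}$ equivalence queries, each of which is a polyhedron given by a linear extended formulation. The running time is $2^{O(T)}\mathrm{poly}(B,\log(1/\delta))$, where $B$ bounds the encoding length of the counterexamples.*

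*Proof.* Run `LearnCells` without $K_{\mathrm{obj}}$ and propose $\hat{\mathcal P}$. Apply U.1 to a counterexample in $\mathcal P\setminus\hat{\mathcal P}$. Trace a counterexample in $\hat{\mathcal P}\setminus\mathcal P$ and apply U.2 or the first part of U.3. Every traced point now violates a row, so U.3 is used at most $mD\le M$ times by the first part of Lemma 8. The rest of the analysis is unchanged. ∎

## References

1. J. Alman, S. Patel and R. A. Servedio. Learning functions of halfspaces. STOC 2026. arXiv:2603.08700.
2. K. Amin, R. Cummings, L. Dworkin, M. Kearns and A. Roth. Online learning and profit maximization from revealed preferences. AAAI 2015.
3. M.-F. Balcan, A. Daniely, R. Mehta, R. Urner and V. Vazirani. Learning economic parameters from revealed preferences. WINE 2014.
4. X. Bei, N. Chen and S. Zhang. Solving linear programming with constraints unknown. ICALP 2015.
5. E. Beigman and R. Vohra. Learning from revealed preference. EC 2006.
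6. T. Bonnesen and W. Fenchel. *Theory of Convex Bodies.* BCS Associates, 1987.
7. L. Devroye and G. Lugosi. *Combinatorial Methods in Density Estimation.* Springer, 2001.
8. M. Dyer, A. Frieze and R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. J. ACM 38, 1991.
9. G. Ewald, D. Larman and C. A. Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. Mathematika 17, 1970.
10. N. Gama and P. Nguyen. Finding short lattice vectors within Mordell's inequality. STOC 2008.
11. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1993.
12. A. Gupta, G. Guruganesh, H. Lin, V. Mirrokni, R. Paes Leme and D. P. Woodruff. Optimal and efficient online inverse optimization. arXiv:2610.08735.
13. S. Jabbari, R. Rogers, A. Roth and Z. S. Wu. Learning from rational behavior: predicting solutions to unknown linear programs. NIPS 2016. arXiv:1506.02162.
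14. H. Jiang. Minimizing convex functions with rational minimizers. J. ACM 70, 2022.
15. A. Klivans and A. Sherstov. Cryptographic hardness for learning intersections of halfspaces. J. Comput. Syst. Sci. 75, 2009.
16. H. W. Lenstra. Integer programming with a fixed number of variables. Math. Oper. Res. 8, 1983.
17. L. Lovász and S. Vempala. Hit-and-run from a corner. SIAM J. Comput. 35, 2006.
18. D. Micciancio and P. Voulgaris. A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations. STOC 2010.
19. S. Patel and S. Vempala. Tight bounds for learning polyhedra with a margin. arXiv:2604.14614.
20. R. T. Rockafellar and S. Uryasev. Optimization of conditional value-at-risk. J. Risk 2, 2000.
21. M. Zadimoghaddam and A. Roth. Efficiently learning from revealed preference. WINE 2012.
22. Subexponential-time agnostic learning of halfspace compositions. arXiv:2612.42369.

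## A Missing Proofs from Section 3

**Proof of Lemma 2.** The proof applies to any wide compact convex subset of $F$.

We first show that a compact convex set $X\subseteq\mathbb R^j$ with width at least $\lambda$ in every nonzero integer direction satisfies

$$\mathrm{vol}_j(X)\ge(\lambda/j^2)^j. \tag{3}$$

By adding a small ball and taking a limit, we may assume that $X$ has interior points. Let $\mathbb B$ be the unit ball. John's theorem gives $a+E\mathbb B\subseteq X\subseteq a+jE\mathbb B$ for some point $a$ and matrix $E$. Hence $\|E^{\top}z\|\ge\lambda/(2j)$ for every nonzero $z\in\mathbb Z^j$. By Minkowski's theorem, some such $z$ has $\|E^\top z\|\le\sqrt j\,|\det E|^{1/j}$. Together with $\mathrm{vol}(\mathbb B)\ge(2/\sqrt j)^j$, this gives (3).

Now let $(K',F')$ be a sub-body of dimension $k'$. The integer vectors parallel to a flat form a primitive sublattice of $\mathbb Z^n$. So after an affine change of coordinates we may assume that $F=\mathbb R^k$ with lattice $\mathbb Z^k$, and that $F'=\mathbb R^{k'}\times\{0\}$. By primitivity, every integer linear function on $\mathbb Z^k$ comes from a vector of $\mathbb Z^n$. Thus $K$ has width at least $\lambda$ in every nonzero direction of $\mathbb Z^k$, and (3) gives $\mathrm{vol}_k(K)\ge\Gamma^{-k}$. This says that $\Phi(K)\ge0$.

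The second claim is immediate if $k'=k$, and it is the first claim if $k'=0$. Otherwise let $j=k-k'$ and let $\pi$ be the projection onto the last $j$ coordinates. By convexity, $K$ contains $(1-\frac1k)K'+\frac1kK$. This set projects onto $\frac1k\pi(K)$, and each of its fibers contains a translate of $(1-\frac1k)K'$. Applying (3) to $\pi(K)$, and using $(1-\frac1k)^{k'}\ge1/e$, we obtain

$$\mathrm{vol}_k(K)\ge k^{-j}(\lambda/j^2)^j\,e^{-1}\,\mathrm{vol}_{k'}(K')\ge\Gamma^{-j}\,\mathrm{vol}_{k'}(K').$$

This is the inequality $\Phi(K')\le\Phi(K)$. ∎

We note a consequence. A wide convex set of diameter at most $4nR$ has $k$-dimensional volume at least $\Gamma^{-n}$. Its volume is also at most its Euclidean width in any direction parallel to $F$, times $(4nR)^{k-1}$. Therefore

$$\text{its Euclidean width in every direction parallel to $F$ is at least }4\rho. \tag{4}$$

**Proof of Lemma 3.** Let $V$ be the linear space parallel to $F$, and let $\Pi$ be the orthogonal projection onto $V$. Then $\Pi\mathbb Z^n$ is a lattice, and $z$ is non-constant on $F$ exactly when $\Pi z\ne0$.

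Applying F.1 in the affine hull of $K$ gives a rational positive semidefinite form $q$, depending only on $\Pi z$, with

$$q(z)\le\mathrm{wd}(K,z)^2\le4n^3q(z).$$

Let $K_\rho$ be the Minkowski sum of $K$ and the ball of radius $\rho$ in $V$. Let $q_\rho(z)=q(z)+\rho^2\|\Pi z\|^2$. Since $\mathrm{wd}(K_\rho,z)=\mathrm{wd}(K,z)+2\rho\|\Pi z\|$, we have

$$q_\rho(z)\le\mathrm{wd}(K_\rho,z)^2\le8n^3q_\rho(z).$$

Apply F.2 to $\Pi\mathbb Z^n$ with the norm $\sqrt{q_\rho}$, obtaining a nonzero vector $\Pi z$. There are two cases.

1. Suppose $8n^3q_\rho(z)\le\omega^2$. Then $\mathrm{wd}(K,z)\le\omega$ and $\|\Pi z\|\le1/\rho$, and we return $z$. The earlier normals $z_1,\dots,z_{n-k}$ span $V^\perp$. Subtracting an integer combination of them from $z$, we can arrange that $\|z\|\le1/\rho+\sum_i\|z_i\|$. By induction, the $i$-th normal has length at most $2^{i-1}/\rho$.
2. Otherwise every $z'\in\mathbb Z^n$ with $\Pi z'\neq0$ has $\mathrm{wd}(K_\rho,z')\ge\omega/(3n^{3/2}\gamma)\ge2\lambda$. So $K_\rho$ is wide, and (4) gives $\mathrm{wd}(K_\rho,z')\ge4\rho\|\Pi z'\|$. Hence $\mathrm{wd}(K,z')\ge\frac12\mathrm{wd}(K_\rho,z')\ge\lambda$, and we certify that $K$ is wide. ∎

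**Proof of Lemma 4.** The case $k=0$ is trivial. Otherwise, draw $S=O((n+\log(1/\delta'))/\eta^2)$ points using F.3, from a distribution within $\eta/4$ of $\mu$ on every halfspace. By the Vapnik–Chervonenkis inequality [7], with probability $1-\delta'$ the sample is within $\eta/2$ of $\mu$ on every halfspace.

It remains to round the points. By (4) and John's theorem, $K$ contains a ball of radius $\rho/n$ in $F$. By Lemma 3, the integer points of $F$ have a base point and a basis of encoding length $\mathrm{poly}(n,N,\log\Gamma)$. Move each sample point slightly towards the center of the ball, and then round it to a fine dyadic refinement of this lattice. With $\mathrm{poly}(n,N,\log\Gamma,\Lambda)$ bits, the point stays in $K$ and moves by at most $\eta\rho/n$.

The marginal density of $\mu$ in a unit direction is at most $k$ divided by the width in that direction. By (4) it is at most $n/(4\rho)$. So rounding adds at most $\eta/4$ to the error on any halfspace. ∎

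**Proof of Lemma 5.** Let $h=\max_Kf$ and $p=\mu(f>0)$. If $h\le0$, a nonnegative sum forces $\theta S$ sample points to satisfy $f\ge0$. That set has measure zero, which contradicts accuracy. So $h>0$.

Suppose that $p<\theta/(20n)$. Contract $K$ towards a maximizer of $f$ by the factor $(1+1/n)^{-1}$. This maps $K\cap\{f>-h/n\}$ into $K\cap\{f>0\}$. Hence

$$\mu(f>-h/n)\le(1+1/n)^np\le ep .$$

By accuracy, at most $(ep+\eta)S\le\theta S/2$ sample points have value above $-h/n$, and at most $(p+\eta)S$ have positive value. The sum of the $\theta S$ largest values is therefore at most

$$(p+\eta)Sh-\frac{\theta S}{2}\cdot\frac hn<0,$$

a contradiction. ∎

**Proof of Lemma 6.** Caps of volume zero contribute nothing, so we omit them. Let $g_j$ be the centroid of $C_j$, and define the *core*

$$C_j^\circ=g_j+\Big(1-\frac1{2k}\Big)(C_j-g_j).$$

Its volume is at least half that of $C_j$. The Minkowski–Radon inclusion $g_j-C_j\subseteq k(C_j-g_j)$ (see [6]) gives $C_j-C_j\subseteq(k+1)(C_j-g_j)$. Put $\alpha=1/(2k(k+1))\ge1/(4n^2)$. Then

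$$y\pm\alpha v\in C_j\qquad\text{for all }y\in C_j^\circ\text{ and }v\in C_j-C_j .$$

We claim that $C_j^\circ\cap C_i=\emptyset$ for $i<j$. Suppose that $y$ lies in both sets. Take any $w\in C_j$ and put $v=w-y$. Both points $y\pm\alpha v$ lie in $C_j\subseteq K_i$. Their midpoint $y$ lies in the halfspace defining $C_i$, so at least one of them lies in $C_i$. It follows that $\alpha|z_i\cdot v|\le\omega$. Therefore

$$|z_i\cdot w-\zeta_i|\le|z_i\cdot v|+|z_i\cdot y-\zeta_i|\le(4n^2+1)\omega<1/2 .$$

So $C_j$ lies in the slab $(z_i,\zeta_i)$, contrary to the hypothesis.

The cores are thus pairwise disjoint subsets of $K_1$, and the lemma follows. ∎

## B Missing Proofs from Section 4

We begin with three invariants.

- **(a)** Rule U.1 never removes a row from a cell that remains in the forest, and a root containing a row is never removed. This holds because $x^{(t)}\in\mathcal P$ and `Clean` preserves integer points.
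- **(b)** Every child is a sub-body of its parent and has smaller dimension. This holds when the child is created. Afterwards, U.1 either cuts both cells by the same halfspace without changing the parent's flat, or erases the child.
- **(c)** If $(z,\zeta)$ is on the list of $K$, then every row $u\in K$ with $z\cdot u=\lfloor\zeta\rceil$ lies in the corresponding child. In particular, if such a row exists, the slab is not marked empty. This holds when the slab is added, and it persists by (a), because $K$ only shrinks.

We also record two facts about step 2 of a trace. Since $\sigma_K(x)\le0$, we have $\tau\le0$. At least $\varepsilon S$ sample points satisfy $f\ge\tau$, fewer than $\varepsilon S$ satisfy $f>\tau$, and $\mu(f=\tau)=0$. Accuracy therefore gives

$$K\cap\{f>0\}\subseteq C\qquad\text{and}\qquad\varepsilon/2\le\mu(C)\le2\varepsilon . \tag{5}$$

**Proof of Lemma 7.** We show by induction that $u$ lies in every cell $K$ that the trace visits. Suppose $u\in K$ and $K$ has depth less than $r$. Since $f(u)>0$ and $\sigma_K(x)\le0$, the function $f$ is not constant on $K$. By (5), $u\in C$.

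Suppose $C$ lies in a listed slab $(z,\zeta)$. The integer $z\cdot u$ is within distance less than $1/2$ of $\zeta$, so it equals $\lfloor\zeta\rceil$. By (c), the trace moves to a child that contains $u$.

Since no slab is requested, the trace ends in one of two ways.

1. It returns a cell at depth $r$. By (b), this is a sub-body of $K_0$ of dimension at most $\dim K_0-r$.
2. It returns a cap $C$ that is certified wide. By (5), (b) and Lemma 2,
$$\Phi(C)\le\Phi(K)+\log(2\varepsilon)\le\Phi(K_0)-(\Lambda-1).$$

In both cases the returned body is wide and contains $u$. ∎

**Proof of Lemma 8.** Fix a row $u$. We follow a root containing $u$, starting with the root of generation 0. By (a), the root being followed keeps containing $u$. Whenever U.3 is used with a prediction that violates $u$, we move to the body given by Lemma 7. This body becomes a root if the current generation is less than $D$.

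The bodies followed in this way are wide and nested. So their dimensions never increase, and by Lemma 2 neither do their potentials, which stay in $[0,\Phi_0]$. Each move lowers the potential by at least $\Lambda-1$ or the dimension by at least $r$. Hence there are at most $D$ moves. In particular, a further violation at generation $D$ is impossible. A prediction outside $\mathcal P$ violates some row, which proves the first bound.

Now divide the uses of U.3 into *runs*, each ending at a reset of $K_{\mathrm{obj}}$. The last run may be unfinished. Let $\hat w\in K_{\mathrm{obj}}$ be the sample mean. In every use of U.3 we have $x^{(t)}\in\hat{\mathcal P}\cap\mathcal Q^{(t)}$, so $\hat w\cdot v\le0$ by P.1.

Unless $w\cdot v$ is constant on $K_{\mathrm{obj}}$, Lemma 5 applies with $f(w)=-w\cdot v$ and $\theta=1$. It shows that the update removes at least a $1/(20n)$ fraction of the volume. So each use of U.3 either ends the run, or lowers the dimension of $K_{\mathrm{obj}}$, or lowers its potential by at least $1/(20n)$. The potential never increases within a run, by Lemma 2. A run therefore has length at most $20n\Phi_0+n+1$.

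Suppose $\hat x^{(t)}\in\mathcal P$. Then $\hat x^{(t)}$ is feasible for (1) and differs from $x^{(t)}$, so $(c,0)\cdot v>0$ by Assumption 2. If $(c,0)\in K_{\mathrm{obj}}$, then $w\cdot v$ is not constant on $K_{\mathrm{obj}}$, and the update keeps $(c,0)$ and causes no reset. Every run starts with $(c,0)\in K_{\mathrm{obj}}$. So every completed run contains a use of U.3 with $\hat x^{(t)}\notin\mathcal P$, and there are at most $mD+1$ runs. ∎

**Proof of Lemma 9.** Divide the lifetime of a cell into *phases*. A new phase begins when its dimension drops, or when its volume falls below half of its value at the start of the current phase. In the second case its potential has dropped by more than 1 during the phase. By Lemma 2 there are at most $\Phi_0+n+1$ phases.

Within a phase, the flat is fixed, the cell only shrinks, and no slab is removed from its list. A slab is requested only for a cap that lies in none of the listed slabs. So the caps of the granted requests satisfy the hypotheses of Lemma 6. By (5), each of them has at least $\varepsilon/4$ times the volume that the cell had at the start of the phase. Hence at most $8/\varepsilon$ slabs are granted per phase. ∎

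**Proof of Lemma 10.** Each use of U.3 creates at most one new root from each existing root. A root of generation $g$ is therefore determined by the $g$ uses of U.3 that created it and its predecessors. By Lemma 8, at most $\sum_{g\le D}\binom Mg\le(M+1)^D$ roots are ever created.

By Lemma 9, the tree of any root contains at most $1+W+\dots+W^r\le(W+1)^r$ cells over all time. Each use of U.2 grants one slab to one of these cells. ∎

**Proof of Lemma 11.** When U.1 is used, some cell $K$ has $\sigma_K(x^{(t)})>0$. Charge this use to $K$. If $w\cdot\bar x^{(t)}$ is constant on $K$, it is positive and $K$ is discarded. Otherwise, by Lemma 5, the cut removes at least an $\varepsilon/(20n)$ fraction of the volume of $K$.

So each charge ends the life of $K$, or lowers its dimension, or lowers its potential by at least $\varepsilon/(20n)$. By Lemma 2, a cell is charged at most $20n\Phi_0/\varepsilon+n+1$ times. Lemma 10 completes the proof. ∎

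**Proof of Theorem 1.** *Mistakes.* Since $N\le d$, we have $T=O(d\ell)$, and hence $r=O(d\ell/T)$. By F.2, $\log\Gamma=O(\ell+d\ell/T)$, so

$$\Phi_0=O\Big(d(N+\ell)+\frac{d^2\ell}{T}\Big).$$

The choices of $\Lambda$ and $r$ give $D\le2T/\ell$. Also $\log(M+1)=O(\ell)$, so $D\log(M+1)=O(T)$. Next, $\log(W+1)=O(\Lambda+\ell)$, and

$$r(\Lambda+\ell)=O\Big(\frac{d\ell^2}{T}+\frac{d^2\ell^2(N+\ell)}{T^2}+\frac{d^3\ell^3}{T^3}\Big).$$

By (2) we have $T^2\ge d\ell^2$, $T^3\ge d^2\ell^2(N+\ell)$ and $T^4\ge d^3\ell^3$. So each of the three terms is $O(T)$. It follows that $Z$, $W$, $M$ and $1/\varepsilon$ are all $2^{O(T)}$. Every mistake triggers exactly one update rule, so Lemmas 8, 10 and 11 bound the number of mistakes by $2^{O(T)}$.

*Running time.* There are $2^{O(T)}$ cells and updates in total, and hence $2^{O(T)}$ sample draws. Each sample has $2^{O(T)}\mathrm{poly}(\log(1/\delta))$ points. By Lemmas 3 and 4, the encoding lengths of flats and sample points are bounded independently of the history, so precision does not accumulate.

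The LP in P.1 is built only from $\mathcal Q^{(t)}$ and sample points. Thus this LP and its solution $\hat x^{(t)}$ have encoding length $2^{O(T)}\mathrm{poly}(B,\log(1/\delta))$. Each observed solution has encoding length $\mathrm{poly}(d,N,B)$.

Every body is defined by the box, its flat, and $2^{O(T)}$ inequalities formed from observed solutions, predictions and sample points. Checking whether a cap lies in a slab takes two LPs. Each call to `Clean` makes at most $n$ calls to `Test`, and each of these costs $2^{O(\beta)}=2^{O(T)}$ times a polynomial in its input length. The time per day is therefore $2^{O(T)}\mathrm{poly}(B,\log(1/\delta))$. ∎
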